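\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newcommand{\B}{\mathcal B_2^1}
\newcommand{\Abar}{\overline{\mathcal A_2^1}}
\newcommand{\Finf}{\mathcal F_\infty}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\rad}{\operatorname{rad}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Inherently nonfinitely based finite semirings]
{A finite semiring is inherently nonfinitely based if and only if its Zimin words are minimal}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a finite semiring is inherently nonfinitely based if and only if
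no Zimin word is equal in it to a sum of words in which some other word occurs.
For additively idempotent semirings this means that all Zimin words are minimal
in the additive order, a condition that Ren, Yue and Zhou have shown to be
sufficient. We show that it is also necessary, and we remove the assumption
that addition is idempotent.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

A \emph{semiring} is an algebra $(S,+,\cdot)$ with two associative operations
such that addition is commutative and
\[
x(y+z)\approx xy+xz
\quad\text{and}\quad
(x+y)z\approx xz+yz.
\]
It is \emph{additively idempotent}, or an \emph{ai-semiring}, if it also
satisfies $x+x\approx x$. The signature contains no constants.

A finite algebra is called \emph{inherently nonfinitely based} when no finitely
based variety containing it is locally finite. For semigroups this property is
governed by the Zimin words
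\[
Z_1=x_1,\qquad Z_{m+1}=Z_mx_{m+1}Z_m\quad(m\ge1).
\]
Sapir~\cite{SapirBurnside,SapirINFB} proved that a finite semigroup is
inherently nonfinitely based exactly when it satisfies no identity
$Z_m\approx v$ with $v\ne Z_m$. Sufficient conditions for ai-semirings were
given by Dolinka~\cite{Dolinka2009} and by Dolinka, Gusev and
Volkov~\cite{DGV}; they require the Zimin words to be both minimal and maximal
in the additive order. Ren, Yue and Zhou~\cite{RYZBrandt} showed that the
six-element Brandt ai-semiring $\B$ is inherently nonfinitely based, which
answered a question of Jackson, Ren and Zhao~\cite{JRZ}. In~\cite{RYZ} they
proved more generally that minimality of the Zimin words is sufficient on its
own.

To our knowledge, the converse has been established only in special cases.
In~\cite{RYZ} it is proved for the subvarieties of the variety generated by a
certain flat semiring $\Finf$, by turning an inequality into a semigroup
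identity. The same paper shows that the six-element ai-semiring $\Abar$ is not
inherently nonfinitely based although its multiplicative reduct is. A reduction
to Sapir's theorem for the multiplicative reduct is therefore impossible in
general. Finite regular flat semirings and naturally ordered Clifford semirings
are treated by Shao and Yue~\cite{ShaoYue}.

Our main result is a necessary and sufficient condition that applies to all
finite semirings. Call a word $w$ \emph{minimal} for a semiring $S$ if
\[
S\models w\approx u_1+\cdots+u_r\quad(r\ge1)
\qquad\Longrightarrow\qquad u_1=\cdots=u_r=w
\]
for all words $u_1,\dots,u_r$. For ai-semirings this is the usual notion of
minimality. We prove that \emph{a finite semiring is inherently nonfinitely
based if and only if every Zimin word is minimal for it}. For ai-semirings the
new implication is necessity. For semigroups with zero, viewed as semirings in
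which all sums are zero, the statement becomes Sapir's theorem, which we use
and do not reprove.

The main work is to deduce local finiteness from one inequality
$v\preccurlyeq Z_l$ and finitely many other identities of a finite ai-semiring.
We first show that a long Zimin word equals a \emph{sum} of words, each of
which contains a square at a different scale. We then use addition to produce
a nonempty locally finite ideal in every finitely generated multiplicative
subsemigroup of a suitable subsemiring. These two facts are played against
each other along a descending chain of subsemigroups. The use of uniformly
recurrent words, and the idea of lengthening a word one letter at a time by
means of a Zimin pattern, come from Sapir's work on
semigroups~\cite{SapirBurnside,SapirBook}.

The idempotent case is completed in Section~\ref{sec:ai}, and the main theorem
is stated in Section~\ref{sec:main}. The criterion involves all Zimin words,
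and we do not obtain an algorithm from it; see the end of
Section~\ref{sec:main}.

\section{Preliminaries and quoted results}\label{sec:prelim}

Words are nonempty unless stated otherwise, and a factor of a word is a block
of consecutive letters. For a word $w$ in $x_1,\dots,x_m$ we write
$w(a_1,\dots,a_m)$ for the result of substituting $a_j$ for $x_j$. Induction on
$m$ gives
\begin{equation}\label{eq:shift}
Z_{k+m}=Z_m(Z_kx_{k+1},\dots,Z_kx_{k+m})\,Z_k .
\end{equation}
For a semigroup $U$, let $U^1$ be $U$ with an identity adjoined. An element $a$
is a \emph{factor} of $b$ if $b\in U^1aU^1$. Subsemigroups, subgroups and
ideals of a semiring always refer to multiplication.

By distributivity, every semiring term is equivalent to a sum of words,
possibly with repetitions. The sum of $j$ copies of $a$ is written $ja$. In an
ai-semiring, $a\le b$ means $a+b=b$, and $u\preccurlyeq v$ abbreviates the
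identity $u+v\approx v$. Both operations preserve $\le$. A word $w$ is minimal
for an ai-semiring $S$ if and only if $S\models u\preccurlyeq w$ holds for no
word $u\ne w$.

For a finite semiring $S$ we fix $N\ge2$ such that
\begin{equation}\label{eq:period}
S\models x^N\approx x^{2N},\qquad S\models Nx\approx 2Nx .
\end{equation}
Let $\Id_{\le n}(S)$ be the set of identities of $S$ in at most $n$ variables.
Every $n$-generated subalgebra of a model of $\Id_{\le n}(S)$ lies in the
variety generated by $S$ and is therefore finite. By Birkhoff's theorem
\cite[Theorem~V.4.2]{BS}, the set $\Id_{\le n}(S)$ has a finite basis. Hence
$S$ is inherently nonfinitely based if and only if, for every $n$, some model
of $\Id_{\le n}(S)$ is not locally finite.

The following observation is well known; see~\cite[Theorem~2.11]{JRZ}.

\begin{lemma}\label{lem:sums}
Let $T$ be a semiring satisfying $Nx\approx2Nx$, and let $I$ be a locally
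finite subsemigroup of $T$. Then the finite sums of elements of $I$ form a
locally finite subsemiring.
\end{lemma}
\begin{proof}
Finitely many such sums involve finitely many elements of $I$, and these
generate a finite semigroup $F$. The subsemiring generated by $F$ consists of
sums of elements of $F$ in which each element occurs fewer than $2N$ times.
\end{proof}

\begin{proposition}[Brown~\cite{Brown}]\label{prop:brown}
Let $\phi\colon U\to U'$ be a homomorphism of semigroups. If $U'$ is locally
finite and the preimage of every idempotent of $U'$ is empty or locally finite,
then $U$ is locally finite.
\end{proposition}

\begin{proposition}[Sapir~\cite{SapirBurnside}]\label{prop:sapir}
A finite semigroup that satisfies an identity $Z_l\approx v$ with $v\ne Z_l$
belongs to a finitely based locally finite variety of semigroups.
\end{proposition}

\begin{proposition}[Sapir; {\cite[Proposition~2.5]{ADV}}]\label{prop:adv}
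For every $n\ge1$ there is an infinite set $L_n$ of words over a finite
alphabet, closed under taking factors, with the following property. Let
$V_n^0=L_n\cup\{0\}$ be the semigroup in which the product of two words is
their concatenation if that lies in $L_n$, and all other products are $0$. If a
semigroup identity in at most $n$ variables fails in $V_n^0$, then it implies,
in the class of semigroups, an identity $Z_{n+1}\approx q$ with
$q\ne Z_{n+1}$.
\end{proposition}

\begin{proposition}[{Ren, Yue and Zhou~\cite[Theorem~1.1]{RYZ}}]\label{prop:ryz}
A finite ai-semiring for which every Zimin word is minimal is inherently
nonfinitely based.
\end{proposition}

We also need two standard consequences of classical theorems on groups and
rings.

\begin{lemma}\label{lem:groups}
For every finite semigroup $S$ there is an integer $n_0$ such that every group
satisfying all semigroup identities of $S$ in at most $n_0$ variables is
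locally finite.
\end{lemma}
\begin{proof}
Let $H$ be the direct product of the maximal subgroups of $S$. By the
Oates--Powell theorem~\cite{OatesPowell}, the locally finite group variety
$\mathcal H$ generated by $H$ is defined by finitely many laws, say in at most
$n_0\ge1$ variables. Let $G$ be a group as in the statement, and let $G_0$ be
an $n_0$-generated subgroup. Since $G$ is periodic, $G_0$ is $n_0$-generated as
a semigroup, so it lies in the semigroup variety generated by $S$. Thus $G_0$
is finite and is a homomorphic image of a subsemigroup of a finite power $S^r$.
A group image of a finite semigroup is an image of one of its subgroups, and
every subgroup of $S^r$ embeds in $H^r$. Hence $G_0\in\mathcal H$. As $G_0$ was
arbitrary, $G\in\mathcal H$.
\end{proof}

\begin{lemma}\label{lem:rings}
A ring satisfying $Nx\approx0$ and $x^N\approx x^{2N}$ is locally finite.
\end{lemma}
\begin{proof}
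Shirshov's height theorem~\cite{Shirshov} applies to every finitely generated
ring with a polynomial identity whose leading coefficient is $1$. It says that
the additive group is generated by products $v_1^{j_1}\cdots v_h^{j_h}$, where
$h$ is bounded and the $v_i$ are words of bounded length in the generators.
Here we may take all $j_i<2N$. So the additive group is finitely generated and
has finite exponent.
\end{proof}

\section{Non-minimal Zimin words and a sum identity}\label{sec:identity}

We first bring a Zimin inequality into a form in which the smaller word
contains the square of the first variable.

\begin{lemma}\label{lem:square}
Let $S$ be an ai-semiring for which some Zimin word is not minimal. Then there
are $k,m\ge1$ and a word $u\in\{x_1,\dots,x_m\}^+$ with the factor $x_1^2$ such
that
\begin{equation}\label{eq:ineq}
S\models u(Z_ky_1,\dots,Z_ky_m)\preccurlyeq Z_m(Z_ky_1,\dots,Z_ky_m),
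\end{equation}
where $y_1,\dots,y_m$ are new variables. Equivalently, the subsemiring $zS$
satisfies $u\preccurlyeq Z_m$ for every value $z$ of $Z_k$.
\end{lemma}
\begin{proof}
Let $S\models v\preccurlyeq Z_l$ with $v\ne Z_l$. Substituting $x_1^2$ for all
other variables, we may assume that $v\in\{x_1,\dots,x_l\}^+$. The word remains
different from $Z_l$, because $x_1^2$ is not a factor of $Z_l$. Put
\[
w=Z_l\,x_{l+1}\,v\,x_{l+2}\,Z_{l+1},
\]
so that $S\models w\preccurlyeq Z_{l+2}$. Let $Z_0$ be the empty word, and
consider factorizations
\[
w=Z_k\,x_{i_1}\,Z_k\,x_{i_2}\cdots Z_k\,x_{i_s}\,Z_k,
\qquad i_1,\dots,i_s>k .
\]
There is one for $k=0$. There is none for $k=l$, since $v\ne Z_l$. Choose $k<l$
such that there is one for $k$ and none for $k+1$. The word $w$ begins and ends
with $Z_{k+1}$, so $i_1=i_s=k+1$. If the indices alternated between $k+1$ and
larger numbers, we would obtain a factorization for $k+1$. Hence the word
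$w'=x_{i_1-k}\cdots x_{i_s-k}$ has a factor $x_1^2$ or a factor $x_ix_j$ with
$i,j\ge2$.

Put $r=l+2-k$, and let $z$ be a value of $Z_k$; for $k=0$ read $zS$ as $S$. By
\eqref{eq:shift}, the subsemiring $zS$ satisfies
$w'x_{r+1}\preccurlyeq Z_rx_{r+1}$, and therefore
\[
zS\models w'x_{r+1}Z_r\preccurlyeq Z_{r+1}.
\]
If $w'$ contains $x_1^2$, this is the required inequality. Otherwise substitute
$x_2$ for $x_1$ and $x_1x_{j+1}x_1$ for each $x_j$ with $j\ge2$, and multiply by
$x_1$ on both sides. The right side becomes $Z_{r+2}$, and the factor $x_ix_j$
on the left produces $x_1^2$. Finally, if $k=0$, the inequality holds in every
subsemiring of $S$, so we may replace $k$ by $1$.
\end{proof}

Given $k,m,d\ge1$, take new variables $y_{ij}$ for $1\le i\le d$ and
$1\le j\le m$, and define
\begin{equation}\label{eq:PW}
P_0=Z_k,\qquad
W_i=Z_m(P_{i-1}y_{i1},\dots,P_{i-1}y_{im}),\qquad
P_i=W_iP_{i-1}.
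\end{equation}
By~\eqref{eq:shift}, the word $P_i$ is $Z_{k+im}$ with its variables renamed.
It begins with $P_{i-1}$. When an assignment is fixed, we use the same symbol
for a word and its value.

\begin{lemma}\label{lem:stable}
Let $S$ be a semigroup of order $d$. For every assignment into $S$ there is
$i\in\{1,\dots,d\}$ such that left multiplication by each of the elements
$P_{i-1}y_{i1},\dots,P_{i-1}y_{im}$ permutes the set $Q=P_{i-1}S^1$.
\end{lemma}
\begin{proof}
The chain $P_0S^1\supseteq\cdots\supseteq P_dS^1$ consists of $d+1$ nonempty
subsets of $S$, so $P_iS^1=P_{i-1}S^1=Q$ for some $i$. Left multiplication by
each $P_{i-1}y_{ij}$ maps $Q$ into itself. Left multiplication by $W_i$ is a
composite in which all these maps occur, and it maps $Q$ onto $P_iS^1=Q$. Since
$Q$ is finite, each of the maps is a bijection.
\end{proof}

\begin{proposition}[The sum identity]\label{prop:sum}
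Let $S$ be an ai-semiring of order $d$ that satisfies~\eqref{eq:ineq}, and put
$W_i'=u(P_{i-1}y_{i1},\dots,P_{i-1}y_{im})$. Then
\begin{equation}\label{eq:sum}
S\models P_d\approx\sum_{i=1}^d W_d\cdots W_{i+1}\,W_i'\,P_{i-1}.
\end{equation}
\end{proposition}
\begin{proof}
Each $P_{i-1}$ begins with $Z_k$, so $S\models W_i'\preccurlyeq W_i$
by~\eqref{eq:ineq}. Since $P_d=W_d\cdots W_iP_{i-1}$, every summand is below
$P_d$. Now fix an assignment, and take $i$ and $Q$ from Lemma~\ref{lem:stable}.
Left multiplications by $W_i$ and by $W_i'$ both permute $Q$. Hence
$\pi\colon W_iq\mapsto W_i'q$ is a permutation of $Q$, and $\pi(q)\le q$ for
all $q\in Q$. As $\pi$ has finite order, it is the identity map. In particular
$W_i'P_{i-1}=W_iP_{i-1}$, so the $i$th summand equals $P_d$.
\end{proof}

The index $i$ found in this proof depends on the assignment. This is why we
obtain a sum rather than a semigroup identity.

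\section{The locally finite radical}\label{sec:radical}

This section concerns semigroups only. An element $t$ of a semigroup $U$ is
\emph{small in $U$} if the semigroup $tU$ is locally finite, and \emph{large in
$U$} otherwise. Let $\rad U$ be the set of small elements. An element that is
large in a subsemigroup of $U$ is large in $U$. The set $\rad U$ is the
classical locally finite radical (compare~\cite{Shevrin}); we prove the
properties that we need.

An infinite word is \emph{uniformly recurrent} if each of its factors occurs in
all its sufficiently long factors. Let $R$ be a finite subset of a semigroup.
An \emph{escaping word} over $R$ is a uniformly recurrent infinite word over
$R$ in which factors of different lengths have different values. The letters
that occur in an escaping word generate an infinite semigroup.

\begin{lemma}\label{lem:escape}
If a finite set $R$ generates an infinite semigroup, then there is an escaping
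word over $R$. The value of any factor of an escaping word $\omega$ is large in
every subsemigroup that contains the letters occurring in $\omega$.
\end{lemma}
\begin{proof}
The words over $R$ that are shortest representatives of their values form an
infinite set closed under taking factors. By K\"onig's lemma, some infinite word
has all its factors in this set. For every infinite word over a finite
alphabet there is a uniformly recurrent word all of whose factors are factors
of the given one (see~\cite[Chapter~1]{SapirBook}). Such a word is escaping.

Let $t$ be a factor of $\omega$. By uniform recurrence, a tail of $\omega$ can
be cut into blocks of bounded length, each having $t$ as a proper prefix. There
are finitely many different blocks, and their successive products have
pairwise different values. Hence $t$ is large.
\end{proof}

\begin{lemma}\label{lem:radical}
Let $U$ be a semigroup.
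\begin{enumerate}[label=\textup{(\alph*)}]
\item The set $\rad U$ is empty or an ideal. Thus every factor of a large
element is large.
\item If $t$ is large and $m\ge1$, then $Z_m(t,a_2,\dots,a_m)$ is large for
some $a_2,\dots,a_m\in U$.
\item If $U$ is not locally finite, then every Zimin word has a large value
in~$U$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $t$ be small and $p\in U$. Then $tp$ is small because $tpU\subseteq tU$.
The equality
\[
(pts_1)\cdots(pts_j)=p\,(ts_1p)\cdots(ts_{j-1}p)\,ts_j
\]
shows that $pt$ is small too.

(b) Some finite subset of $tU$ generates an infinite semigroup. Let $ts$ and
$ts'$ be the first two letters of an escaping word over this subset. By
Lemma~\ref{lem:escape}, $tsts'$ is large, and so is its factor $tst$. Now apply
this repeatedly, using the recursive definition of $Z_m$.

(c) Lemma~\ref{lem:escape} provides a large element, and (b) applies.
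\end{proof}

\begin{lemma}\label{lem:chain}
Let $U_1\supseteq\cdots\supseteq U_d$ be a chain of subsemigroups. Then the set
$I=\rad U_1\cup\cdots\cup\rad U_d$ is empty or a locally finite semigroup.
\end{lemma}
\begin{proof}
For $i\le j$, the product of an element of $\rad U_i$ and an element of
$\rad U_j$, in either order, lies in $\rad U_i$. So $I$ is closed under
multiplication. Suppose there is an escaping word $\omega$ over a finite subset
of $I$. Let $i$ be least such that some letter $a$ occurring in $\omega$ lies in
$\rad U_i$. Then all letters of $\omega$ lie in $U_i$, and
Lemma~\ref{lem:escape} makes $a$ large in $U_i$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:nilsquare}
Let $Y$ be a semigroup that is not locally finite, and suppose that every
finitely generated subsemigroup of $Y$ has a nonempty radical. Then there are a
subsemigroup $U$ of $Y$ and $x\in U$ such that $x$ is large in $U$ and $x^2$ is
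small in $U$.
\end{lemma}
\begin{proof}
Choose a finite set $R\subseteq Y$, minimal under inclusion, that generates an
infinite semigroup $U$. By minimality, an escaping word over $R$ contains every
letter of $R$, so every letter is large in $U$. A shortest word over $R$ with a
small value therefore has the form $ta$, where $a\in R$ and $t$ is a nonempty
word with a large value.

Take an escaping word $\omega$ over a finite subset $B$ of $tU$, and write each
$b\in B$ as a word over $R$ beginning with $t$. The elements of $B$ that occur
in $\omega$ generate an infinite semigroup. By the minimality of $R$, the word
chosen for one of them, say $b$, contains the letter $a$. Let $bb'$ be a factor
of $\omega$. Its value is large in $U$ and has a factor $x=ast$ with
$s\in U^1$. Hence $x$ is large, whereas $x^2=as(ta)st$ is small.
\end{proof}

\section{A group quotient and the existence of small elements}\label{sec:small}

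Throughout this section $T$ is an ai-semiring with the following properties.
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item $T\models x^N\approx x^{2N}$, where $N\ge2$.
\item Every two-generated subsemigroup of $T$ is finite.
\item Every group that is a homomorphic image of a finitely generated
subsemigroup of $T$ is finite.
\item $T\models u\preccurlyeq Z_m$, where $u\in\{x_1,\dots,x_m\}^+$ has the
factor $x_1^2$.
\end{enumerate}
Let $U$ be the subsemigroup generated by a finite set $R\subseteq T$. Our aim is
to find a small element in $U$. Let $\widehat U$ be the subsemiring of all
finite sums of elements of $U$, and put
\[
D=\{a\in\widehat U:\ paq\le w\text{ for some }p,q,w\in U\}.
\]

\begin{lemma}\label{lem:D}
The set $D$ is a subsemigroup containing $U$. Together with any element it
contains all smaller elements of $\widehat U$ and all its factors in
$\widehat U$.
\end{lemma}
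\begin{proof}
Clearly $U\subseteq D$, and $D$ is closed downwards. Every element of
$\widehat U$ lies above an element of $U$. If $pabq\le w$, choose $t\in U$ below
$b$; then $pa(tq)\le w$, so $a\in D$. Symmetrically $b\in D$.

Now let $a,b\in D$, say $paq\le w$ and $p'bq'\le w'$. Put $x=bq'pa$ and $y=qp'$.
With $r=2^{m-1}$ we have
\[
p'\,Z_m(x,y,\dots,y)\,q=p'\,x(yx)^{r-1}\,q=(p'xq)^r\le(w'w)^r .
\]
Thus $Z_m(x,y,\dots,y)\in D$, and $u(x,y,\dots,y)\in D$ by (H4). The latter
element has the factor $x^2$, which has the factor $ab$. Hence $ab\in D$.
\end{proof}

For $a,b\in D$, write $a\sim b$ if $a+b\in D$.

\begin{lemma}\label{lem:group}
The relation $\sim$ is a congruence on the semigroup $D$, and $G=D/{\sim}$ is a
finite group. The class $K$ that forms the identity of $G$ has a greatest
element $\nu$.
\end{lemma}
\begin{proof}
The relation is reflexive and symmetric. Suppose $a\sim b$ and $b\sim c$, and
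let $e=b^N$. By Lemma~\ref{lem:D}, the set $D$ contains
\[
e\,(a+b)\,b^{N-1}\,(b+c)\,e\ \ge\ eab^{N}e+eb^{N}ce\ =\ e(a+c)e,
\]
and hence it contains $a+c$. So $\sim$ is transitive. For $a,b,c\in D$, each of
$(a+b)c$ and $c(a+b)$ lies in $D$ exactly when $a+b$ does. Therefore $\sim$ is a
congruence and $G$ is cancellative. By (H1), $G$ is a group. Comparable
elements of $D$ are related by $\sim$, so $U$ maps onto $G$. By (H3), $G$ is
finite. If $a,b\in K$, then $a+b\in D$ and $a+b\sim a$. Thus $K$ is a
subsemiring.

We claim that every nonempty rational language $L\subseteq R^+$ has a finite
subset whose sum $s_L$ in $T$ lies above the value of every word of $L$. Such
languages are built from single letters by the operations $L\cup L'$, $LL'$ and
$L^+$. For these we may take the sums
\[
s_L+s_{L'},\qquad s_Ls_{L'},\qquad s_L+s_L^2+\cdots+s_L^{2N},
\]
respectively, the last one by (H1). This proves the claim.

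Since $G$ is finite, Kleene's theorem shows that the words with value in $K$
form a nonempty rational language. Let $\nu$ be its sum as in the claim. Then
$\nu\in K$, and $\nu$ lies above every element of $K\cap U$. Every element of
$K$ is a sum of elements of $U$, and these belong to $K$. Hence $\nu$ is the
greatest element of $K$.
\end{proof}

\begin{lemma}\label{lem:nu}
The element $\nu$ is small in $D$.
\end{lemma}
\begin{proof}
Apply Proposition~\ref{prop:brown} to the natural map $\nu D\to G$. It remains
to prove that $K'=\nu D\cap K$ is locally finite. Since $\nu^2\le\nu$, for all
$a,b\in K'$ we have
\[
ab\le\nu b\le b .
\]
Consequently, if letters other than the last one are deleted from a word over
$K'$, the new value lies above the old one.

Suppose $\omega$ is an escaping word over a finite subset of $K'$. Let
$b_1,\dots,b_r$ be the letters that occur in it, and let $f$ be the word
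$(b_1\cdots b_r)^N$, whose value is idempotent. Every sufficiently long factor
$w$ of $\omega$ contains $f$ as a subsequence. Also, $w$ is a subsequence of
$f^{|w|}$. So the values satisfy
\[
wb_1\le fb_1=f^{|w|}b_1\le wb_1 .
\]
All sufficiently long factors of $\omega$ that end in $b_1$ thus have the same
value. This contradicts the definition of an escaping word.
\end{proof}

\begin{proposition}\label{prop:small}
Under \textup{(H1)--(H4)}, every finitely generated subsemigroup $U$ of $T$ has
a nonempty radical.
\end{proposition}
\begin{proof}
Since $\nu\in D$, there are $p,q,w\in U$ with $p\nu q\le w$. Choose $t\in U$
with $t\le p\nu q$. By (H2), the elements $t$ and $w$ generate a finite
semigroup $F$. Let $e$ be an idempotent in the minimal ideal of $F$. Then $eFe$
is a finite group, and
\[
ete\le ep\nu qe\le ewe .
\]
Comparable elements of a finite subgroup are equal. Indeed, if $g\le h$ and
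$c=g^{-1}h$ has order $j$, then $e\le c\le c^2\le\cdots\le c^j=e$. It follows
that $ep\nu qe=ete\in U$. This element is small in $D$ by
Lemmas~\ref{lem:nu} and~\ref{lem:radical}(a), and so it is small in $U$.
\end{proof}

\section{Local finiteness in the additively idempotent case}\label{sec:ai}

\begin{theorem}\label{thm:ai}
Let $S$ be a finite ai-semiring for which some Zimin word is not minimal. Then
there is $n$ such that every model of $\Id_{\le n}(S)$ is locally finite.
\end{theorem}
\begin{proof}
Take $k,m,u$ from Lemma~\ref{lem:square} and $n_0$ from Lemma~\ref{lem:groups},
and put
\[
d=|S|,\qquad n=\max\{3,\ n_0,\ k+dm\}.
\]
Let $T\models\Id_{\le n}(S)$. Then $T$ is an ai-semiring that satisfies the
identities in \eqref{eq:period}, \eqref{eq:ineq} and~\eqref{eq:sum}.

Suppose $T$ is not locally finite. By Lemma~\ref{lem:sums}, neither is its
multiplicative reduct. By Lemma~\ref{lem:radical}(c), some value $z$ of $Z_k$ is
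large in $T$. Thus $Y_1=zT$ is a subsemiring whose multiplicative reduct is not
locally finite. It satisfies (H1)--(H3) by the choice of $n$, and (H4)
by~\eqref{eq:ineq}.

We construct a chain of subsemigroups
\[
Y_1\supseteq U_1\supseteq Y_2\supseteq U_2\supseteq\cdots
\supseteq U_d\supseteq Y_{d+1},
\]
none of which is locally finite. Suppose $Y_i$ has been defined. By
Proposition~\ref{prop:small} and Lemma~\ref{lem:nilsquare}, there are a
subsemigroup $U_i\subseteq Y_i$ and an element $a_{i1}$ that is large in $U_i$
and whose square is small in $U_i$. By Lemma~\ref{lem:radical}(b), we can choose
$a_{i2},\dots,a_{im}\in U_i$ so that
\[
w_i=Z_m(a_{i1},\dots,a_{im})
\]
is large in $U_i$. Put $Y_{i+1}=w_iU_i$. Since $u$ has the factor $x_1^2$, we
have
\begin{equation}\label{eq:wprime}
w_i':=u(a_{i1},\dots,a_{im})\in\rad U_i .
\end{equation}

Put $p_0=z$ and $p_i=w_ip_{i-1}$. By induction, $Y_i\subseteq p_{i-1}T$ for all
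$i$. We may therefore write $a_{ij}=p_{i-1}b_{ij}$ with $b_{ij}\in T$. Assign
values to $x_1,\dots,x_k$ so that $Z_k$ takes the value $z$, and assign $b_{ij}$
to $y_{ij}$. Then $P_i$, $W_i$ and $W_i'$ take the values $p_i$, $w_i$ and
$w_i'$, and~\eqref{eq:sum} gives
\begin{equation}\label{eq:evaluated}
p_d=\sum_{i=1}^d w_d\cdots w_{i+1}\,w_i'\,p_{i-1}.
\end{equation}

Let $c=c_{d+1}$ be any element of $Y_{d+1}$. For $i=d,d-1,\dots,1$ in turn, we
have $c_{i+1}\in Y_{i+1}$, so $c_{i+1}=w_ic_i$ for some $c_i\in U_i$. Finally
$c_1=zb$ for some $b\in T$. Hence $c_i=p_{i-1}b$ for $1\le i\le d+1$.
Multiplying~\eqref{eq:evaluated} by $b$ on the right, we obtain
\[
c=\sum_{i=1}^d w_d\cdots w_{i+1}\,w_i'\,c_i .
\]
The elements $w_d,\dots,w_{i+1}$ and $c_i$ lie in $U_i$. By~\eqref{eq:wprime},
the $i$th summand lies in $\rad U_i$.

Thus every element of $Y_{d+1}$ is a sum of elements of
$\rad U_1\cup\cdots\cup\rad U_d$. By Lemmas~\ref{lem:chain} and~\ref{lem:sums},
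these sums form a locally finite subsemiring. So $Y_{d+1}$ is locally finite, a
contradiction.
\end{proof}

A finitely based periodic variety of semigroups is locally finite if its groups
are locally finite and it satisfies a nontrivial identity $Z_l\approx v$
\cite{SapirBurnside}. The analogous statement for ai-semirings is false, as the
next result shows. So the finiteness of $S$, which gave us the sum identity,
contributes more to Theorem~\ref{thm:ai} than periodicity and control of the
subgroups.

\begin{proposition}\label{prop:example}
Let $\mathcal W$ be the variety of ai-semirings defined by
$x^6\approx x^{12}$ and $x^7\preccurlyeq x$. Then $Z_1$ is not minimal for any
member of $\mathcal W$, and all subgroups of members of $\mathcal W$ are locally
finite, but $\mathcal W$ is not locally finite.
\end{proposition}
\begin{proof}
The first assertion is clear. Groups of exponent dividing $6$ are locally finite
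by M.~Hall's theorem~\cite{Hall}.

Let $C\in\mathcal W$ be finite and have a multiplicative identity. Adjoin an
element $o$ that is neutral for addition and absorbing for multiplication. Let
$\Gamma=\{-1,0,1\}\subseteq\mathbb Z_6$. Define $C^\sharp$ to consist of an
element $\infty$, absorbing for both operations, and all pairs $(A,g)$, where
$g\in\mathbb Z_6$ and $A$ is a $\Gamma\times\Gamma$ matrix over $C\cup\{o\}$
with $A_{ij}=o$ whenever $j-i\ne g$. Put
\[
(A,g)(B,h)=(AB,g+h),\qquad
(A,g)+(B,h)=
\begin{cases}(A+B,g),&g=h,\\ \infty,&g\ne h.\end{cases}
\]
The semiring laws follow from those for matrices and from cancellation in
$\mathbb Z_6$. So $C^\sharp$ is a finite ai-semiring with a multiplicative
identity. If $g=0$, then $A$ is diagonal, and $(A,g)$ satisfies the two laws of
$\mathcal W$ entrywise. If $g\ne0$, then $\Gamma$ contains no coset of the
subgroup generated by $g$. Hence all entries of $A^6$ equal $o$, and the two
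laws hold again. Therefore $C^\sharp\in\mathcal W$.

For $a,b\in C$ use the matrix units $E_{ij}$ to define
\[
a^\sharp=(aE_{0,1}+E_{-1,0},\,1),\qquad
b^\sharp=(bE_{0,-1}+E_{1,0},\,-1).
\]
The products $a^\sharp b^\sharp$ and $b^\sharp a^\sharp$ have second component
$0$, and their $(0,0)$-entries are $a$ and $b$. The semigroup they generate
therefore maps onto the semigroup generated by $a$ and $b$, and it does not
contain $a^\sharp$. So $a^\sharp$ and $b^\sharp$ generate a strictly larger
semigroup than $a$ and $b$ do. Starting from the one-element semiring and
iterating, we obtain arbitrarily large two-generated members of $\mathcal W$.
Hence the two-generated free algebra of $\mathcal W$ is infinite.
\end{proof}

\section{Arbitrary finite semirings and the main theorem}\label{sec:main}

We now drop additive idempotence. If a semiring $T$ satisfies $Nx\approx2Nx$,
then $a\mapsto Na$ is a homomorphism of $T$ onto its subsemiring $E(T)$ of
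additive idempotents, and $E(T)$ is an ai-semiring. An identity $p\approx q$
holds in $E(T)$ if and only if $Np\approx Nq$ holds in $T$. In particular, for
a finite semiring $S$ and $n\ge3$,
\begin{equation}\label{eq:E}
T\models\Id_{\le n}(S)\quad\Longrightarrow\quad E(T)\models\Id_{\le n}(E(S)).
\end{equation}

\begin{lemma}\label{lem:regular}
Suppose a finite semiring $S$ satisfies $Z_l\approx u_1+\cdots+u_r$, where the
$u_j$ are words and $r\ge2$. Then $S\models Z_M\approx Z_M+NZ_M$ for
$M=1+l|S|$.
\end{lemma}
\begin{proof}
Substituting $x_1$ for all other variables, we may assume that the $u_j$ are
words in $x_1,\dots,x_l$. Form the words~\eqref{eq:PW} with $k=1$, $m=l$ and
$d=|S|$, so that $P_d$ is a renaming of $Z_M$. Fix an assignment, and take $i$
and $Q$ from Lemma~\ref{lem:stable}. Left multiplications by $W_i$ and by
$u_j(P_{i-1}y_{i1},\dots,P_{i-1}y_{il})$ induce permutations $\beta$ and
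$\alpha_j$ of $Q$. With $\pi_j=\alpha_j\beta^{-1}$, the given identity yields
\begin{equation}\label{eq:perms}
q=\pi_1(q)+\cdots+\pi_r(q)\qquad(q\in Q).
\end{equation}
Since $r\ge2$, we have $q\in\pi_j(q)+S$ for all $q\in Q$. Iterate this relation,
starting from $\pi_j(q)$. As $\pi_j$ has finite order, we get
$\pi_j(q)\in q+S$. Substituting in~\eqref{eq:perms}, we find $c\in S$ with
$q=q+(q+c)$. Hence $q=q+Nq+Nc$, and adding $Nq$ gives $q+Nq=q$. It remains to
note that $P_d\in Q$.
\end{proof}

\begin{proposition}\label{prop:necessary}
Let $S$ be a finite semiring for which some Zimin word is not minimal. Then
there is $n$ such that every model of $\Id_{\le n}(S)$ is locally finite.
\end{proposition}
\begin{proof}
Let $S\models Z_l\approx u_1+\cdots+u_r$ with $u_1\ne Z_l$. If $r=1$, the
assertion follows from Proposition~\ref{prop:sapir} and Lemma~\ref{lem:sums}.

Let $r\ge2$. Then $E(S)\models u_1\preccurlyeq Z_l$. Take $M$ from
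Lemma~\ref{lem:regular}, and let $n\ge\max\{3,M\}$ be large enough for
Theorem~\ref{thm:ai} applied to $E(S)$. Let $T\models\Id_{\le n}(S)$.
By~\eqref{eq:E}, the semiring $E(T)$ is locally finite. In view of
Lemma~\ref{lem:sums} and Proposition~\ref{prop:brown}, it suffices to prove that
\[
C=\{a\in T:Na=e\}
\]
is a locally finite semigroup for every $e\in E(T)$ with $e^2=e$.

The set $C$ is a subsemiring containing $e$. For $a\in C$ we have
$ae=N(a^2)=e$, and likewise $ea=e$. Put $I=\{a\in C:a+e=a\}$. This is an ideal
of $C$, since $ab+e=(a+e)b=ab$ for $a\in I$ and $b\in C$, and similarly on the
other side. It is also an additive group with neutral element $e$, in which
$(N-1)a$ is the inverse of $a$. Thus $I$ is a ring, and it is locally finite by
Lemma~\ref{lem:rings}. Hence $I\subseteq\rad C$.

By Lemma~\ref{lem:regular}, every value $z$ of $Z_M$ in $C$ satisfies
$z=z+Nz=z+e$, so it lies in $I$. Thus $Z_M$ has no large value in $C$. By
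Lemma~\ref{lem:radical}(c), the semigroup $C$ is locally finite.
\end{proof}

\begin{proposition}\label{prop:sufficient}
A finite semiring $S$ for which every Zimin word is minimal is inherently
nonfinitely based.
\end{proposition}
\begin{proof}
Suppose first that $S\models Z_l\approx jZ_l$ for some $l\ge1$ and $j\ge2$.
Iterating this identity gives $Z_l\approx Z_l+N(j-1)Z_l\approx Z_l+NZ_l$.
Multiplying on the right, we obtain $Z_m\approx Z_m+NZ_m$ for all $m\ge l$. If
$m\ge l$ and $E(S)\models v\preccurlyeq Z_m$, then
\[
S\models Z_m\approx Z_m+NZ_m\approx Z_m+NZ_m+Nv,
\]
so $v=Z_m$. Thus $Z_m$ is minimal for $E(S)$ when $m\ge l$. The same holds when
$m<l$, since an inequality $v\preccurlyeq Z_m$ can be multiplied on the right to
give an inequality for $Z_l$. By Proposition~\ref{prop:ryz}, the subsemiring
$E(S)$ is inherently nonfinitely based, and hence so is $S$.

In the remaining case, no Zimin word is equal in $S$ to a different word or to
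a sum of two or more words. Fix $n$, and turn the semigroup $V_n^0$ of
Proposition~\ref{prop:adv} into a semiring $T_n$ by setting $a+b=0$ for all
$a,b$. This semiring is infinite and finitely generated. We show that it
satisfies every identity in $\Id_{\le n}(S)$. Write both sides as sums of words.
If each side has at least two summands, both are identically $0$ in $T_n$. If
each side is a single word, the identity holds in $T_n$ by
Proposition~\ref{prop:adv}.

Finally, let the identity be $w\approx u_1+\cdots+u_r$ with $r\ge2$. No
substitution instance of $w$ is a factor of a Zimin word, for otherwise that
Zimin word would be equal in $S$ to a sum of $r$ words. The same is then true
of $w^2$. A deduction from the semigroup identity $w\approx w^2$ consists of
steps that replace an instance of one side by the corresponding instance of the
other, and no such step applies to $Z_{n+1}$. By Proposition~\ref{prop:adv}, we
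have $V_n^0\models w\approx w^2$. The only idempotent of $V_n^0$ is $0$, so both
sides of the given identity are identically $0$ in $T_n$.
\end{proof}

\begin{theorem}\label{thm:main}
A finite semiring is inherently nonfinitely based if and only if every Zimin
word is minimal for it.
\end{theorem}
\begin{proof}
Sufficiency is Proposition~\ref{prop:sufficient}. If some Zimin word is not
minimal for $S$, then by Proposition~\ref{prop:necessary} some set
$\Id_{\le n}(S)$ defines a locally finite variety. This variety contains $S$,
and it is finitely based by Birkhoff's theorem.
\end{proof}

For example, no finite ai-semiring satisfying $x^r\preccurlyeq x$ for some
$r\ge2$ is inherently nonfinitely based, whatever its multiplicative reduct may
be. The semiring $\Abar$ of~\cite{RYZ} is an instance with $r=2$.

Let $\Finf$ be the ai-semiring consisting of $0$ and the factors of the Zimin
words. The product of two factors is their concatenation if that is again a
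factor, all other products are $0$, and the sum of two different elements is
$0$. By~\cite[Theorem~1.2]{RYZ}, all Zimin words are minimal for an ai-semiring
if and only if its variety contains $\Finf$. It follows that this one algebra
accounts for all finite examples.

\begin{corollary}\label{cor:finf}
A finite ai-semiring is inherently nonfinitely based if and only if the variety
it generates contains $\Finf$.
\end{corollary}

We also obtain a version of Sapir's reduction to monoids~\cite{SapirINFB}.

\begin{corollary}\label{cor:local}
A finite semiring $S$ is inherently nonfinitely based if and only if the direct
product $\Pi$ of its subsemirings $eSe$, taken over all $e$ with $e^2=e$, is
inherently nonfinitely based.
\end{corollary}
\begin{proof}
One implication holds because $\Pi$ lies in the variety generated by $S$. For
the other, suppose $\Pi\models Z_l\approx u_1+\cdots+u_r$ with $u_1\ne Z_l$. As
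in Lemma~\ref{lem:square}, we may assume that the $u_j$ are words in
$x_1,\dots,x_l$. Put $k=|S|$. Every product of at least $|S|$ elements of $S$ has
an idempotent factor, so every value $z$ of $Z_k$ has the form $ses'$ with
$e^2=e$. For each word $w$ in $x_1,\dots,x_l$ and all $a_1,\dots,a_l\in S$,
\[
w(za_1,\dots,za_l)\,z=s\,w(es'a_1se,\dots,es'a_lse)\,s' .
\]
Together with~\eqref{eq:shift}, this shows that
\[
S\models Z_{k+l}\approx\sum_{j=1}^r u_j(Z_kx_{k+1},\dots,Z_kx_{k+l})\,Z_k .
\]
The first summand differs from $Z_{k+l}$, so $Z_{k+l}$ is not minimal for $S$.
Now apply Theorem~\ref{thm:main} to $\Pi$ and to $S$.
\end{proof}

For a finite semigroup $S$, it is enough to test the Zimin words $Z_m$ with
$m\le|S|^3$; see~\cite[Theorem~3.6.34]{SapirBook}. We have not found a
corresponding bound for semirings. Thus we leave open whether it is decidable
if a given finite semiring, or a given finite ai-semiring, is inherently
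nonfinitely based.

\end{document}
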